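# The Hörmander–Bernhardsson theorem for arbitrary functionals, and the $L^1$ concentration problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko, Ortega-Cerdà, Radchenko and Seip characterized the extremal function for $f\mapsto f(0)$ on $PW^1$ by a factorization, a functional equation and a differential equation. We prove a factorization and a characterizing functional equation for every real analytic functional, and we determine exactly when the factors satisfy second order differential equations. We apply this to derivatives of every order, and to the $L^1$ analogue of the Slepian–Pollak concentration problem in every dimension. We also answer the uniqueness question that those authors left open for their family of functional equations.

## 1. Introduction

Let $PW^1$ be the space of entire functions of exponential type at most $\pi$ that are integrable on $\mathbb R$. Let $\mathscr C$ be the best constant in $|f(0)|\le \mathscr C\|f\|_1$. Throughout, $b=\pi/2$, $y=\operatorname{Im}z$ and $f^*(z)=\overline{f(\bar z)}$. We call $f$ *real* if $f=f^*$.

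### 1.1. Known results

By [BORS, Theorem 1.1], the extremal function for $\mathscr C$ is $\Phi(z)\Phi(-z)$, where $\Phi$ is, up to scalars, the only entire solution of either of the equations

$$z^2\Phi''+\Big(2z-\frac1{2\mathscr C}\Big)\Phi'+(b^2z^2-\lambda)\Phi=0,\tag{1}$$

$$e^{\frac1{4\mathscr Cz}}\Phi(z)=\frac{e^{ibz-i\pi/4}\,\Phi\big(\frac1{2\pi i\mathscr Cz}\big)+e^{-ibz+i\pi/4}\,\Phi\big(\frac{-1}{2\pi i\mathscr Cz}\big)}{2\sqrt{\pi\mathscr C}\,z}.\tag{2}$$

Here $\lambda$ is a certain real constant. The strongest extensions I know are these.

* Gorbachev [G1] extended the factorization and the differential equation to point evaluation in odd dimensions. Gonçalves, Radchenko and Ramos [GRR], and independently Gorbachev [G2], treated all dimensions.
* Littmann [L] proved that $\mathscr C=2\pi/\theta_*^2$. Here $\theta_*$ is the first positive singularity of the regular solution of $v''+v'/\theta=\cosh v$ with $v(0)=0$.

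All of these concern the functional $f\mapsto f(0)$. For derivatives, see the survey [G3]. For $L^1$ concentration, upper bounds are given in [DL, HL].

### 1.2. The general theorems

Let $\mathcal O_0$ be the set of functions holomorphic near $\infty$ and vanishing at $\infty$. Fix a real $\Gamma\in\mathcal O_0$ with $\Gamma\not\equiv0$, and put

$$\Lambda f=\Lambda_\Gamma f=\frac1{2\pi i}\oint_{|z|=R}f(z)\Gamma(z)\,dz\qquad(R\text{ large}).$$

Every nonzero real compactly supported distribution has this form. For example, $\Gamma=r!\,z^{-r-1}$ gives $f^{(r)}(0)$, and $\Gamma=\log\frac{z+\delta}{z-\delta}$ gives $\int_{-\delta}^{\delta}f$.

Let $M$ be the norm of $\Lambda$ on $PW^1$. It is positive, because $\xi\mapsto\Lambda(e^{i\xi z})$ is a nonzero entire function. An *extremal* is a nonzero $f\in PW^1$ with $\Lambda f=M\|f\|_1$.

For $t>0$ put $\gamma_t=\Gamma/(4t)$, and write $\gamma=\gamma_M$. A *solution of* $(E_t)$ is a pair of real entire functions $(\Phi,\Psi)$ such that, near $\infty$,

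$$e^{\gamma_t}\Phi+ie^{-\gamma_t}\Psi=e^{ibz}J\qquad\text{for some }J\in\mathcal O_0.\tag{$E_t$}$$

This is the general form of (2). Indeed, adding to (2) $i$ times the same identity at $-z$ gives $(E_{\mathscr C})$ for $\Gamma=1/z$, with

$$\Psi(z)=\Phi(-z),\qquad J(z)=\frac{e^{-i\pi/4}}{\sqrt{\pi\mathscr C}\,z}\,\Phi\Big(\frac1{2\pi i\mathscr Cz}\Big).\tag{3}$$

For other $\Gamma$ we do not claim that $J$ is an inverted copy of $\Phi$.

Let $\mathcal V g(\xi)=\int_0^\xi g$ be the Volterra operator on $L^2(0,\pi)$. For $u=\sum_{j\ge1}u_jz^{-j}\in\mathcal O_0$ put $T_u=\sum_j u_j(-i\mathcal V)^j$.

**Theorem 1.**

(a) *$M$ is the largest $t$ for which $(E_t)$ has a nonzero solution.*

(b) *$(E_M)$ has a solution $(\Phi,\Psi)$ such that the zeros of $\varphi=\Phi\Psi$ are real and simple and belong alternately to $\Phi$ and $\Psi$. Let $k\ge1$ be the order of vanishing of the corresponding $J$ at $\infty$. The solutions of $(E_M)$ are exactly the pairs $(p\Phi,p\Psi)$ with $p$ a real polynomial of degree less than $k$.*

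(c) *The extremals are exactly the functions $q\varphi$, where $q\not\equiv0$ is a polynomial, $q\ge0$ on $\mathbb R$, and $\deg q\le 2k-2$.*

(d) *The operator norm of $\tanh(T_\Gamma/4t)$ equals $1$ for $t=M$ and is less than $1$ for $t>M$.*

From now on $\Phi,\Psi,\varphi,J,k$ are as in (b).

**Theorem 2.** *Both $\Phi$ and $\Psi$ satisfy nontrivial homogeneous linear differential equations of order at most two with polynomial coefficients if and only if $\Gamma'$ is rational.*

*In that case write $2\gamma'=N/Q$ with polynomials $N,Q$. Then*
$$P=Q(\Phi\Psi'-\Phi'\Psi)-N\Phi\Psi$$
*is a nonzero polynomial of degree $\deg Q-2k$. There are polynomials $K_\pm=b^2PQ\,(1+O(z^{-2}))$, $z\to\infty$, such that $\Phi$ (upper sign) and $\Psi$ (lower sign) solve*

$$PQ\,u''+(PQ'-P'Q\pm PN)\,u'+K_\pm u=0.\tag{4}$$

*If $e^{2\gamma}$ is not rational, in particular if $\Gamma$ is rational, the only entire solutions of (4) are the multiples of $\Phi$, respectively $\Psi$.*

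For $\Gamma=1/z$ we have $Q=z^2$. Hence $k=1$, $P$ is constant, and (4) is (1).

### 1.3. Applications

For integers $d\ge1$ and $r\ge0$, let $C_{d,r}$ be the best constant in
$$|f^{(r)}(0)|\le C_{d,r}\int_{\mathbb R}|f(x)|\,|x|^{d-1}dx$$
for entire $f$ of exponential type at most $\pi$. Thus $C_{1,r}$ is the best constant in $\|f^{(r)}\|_\infty\le C\|f\|_1$. For $r=2j$ this is the radial form of the inequality $\|\Delta^jf\|_\infty\le C\|f\|_1$ on $\mathbb R^d$. The case $r=0$ is that of [BORS, G1, G2, GRR].

**Theorem 3.** *Let $\rho,\epsilon\in\{0,1\}$ satisfy $\rho\equiv r$ and $\epsilon\equiv d-1+r \pmod 2$.*

(a) *The extremal function for $C_{d,r}$ is unique up to scalars. It has only real simple zeros, and its nonzero Taylor coefficients alternate in sign. It equals $z^{\rho-\epsilon}\Phi\Psi$ for some*
$$\Gamma=r!\,z^{-d-r}+\sum_{j=1}^{d-1}c_jz^{-j}\quad\text{with}\quad M=C_{d,r}.$$
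*Up to scalars, $\Phi$ and $\Psi$ are the only entire solutions of (4), where $Q=z^{d+r+1}$ and $\deg P=r+\epsilon-\rho$.*

(b) *As $r\to\infty$,*
$$C_{1,r}=\frac{r!\,\|\mathcal V^{r+1}\|}{4}\big(1+O(r\,27^{-r})\big)\sim\frac{\pi^{r+1}}{8r}.$$

The sign alternation settles the case $p=1$, for entire functions, of a problem listed in [G3, §7].

Next, for $\delta>0$ let
$$\mu_d(\delta)=\sup\frac{\int_{|x|<\delta}|f|}{\int_{\mathbb R^d}|f|},$$
where $f\ne0$ ranges over the functions in $L^1(\mathbb R^d)$ with spectrum in the ball $|\xi|\le\pi$. This is the $L^1$ version of the problem of [SP].

**Theorem 4.**

(a) *The maximizer for $\mu_d(\delta)$ is unique up to scalars. It is $\psi(|x|)$, where $\psi$ is an even entire function with only real simple zeros. With $D=z^{d-1}(z^2-\delta^2)\frac d{dz}$,*
$$D^3\psi+4U\,D\psi+2(DU)\psi=0,\tag{5}$$
*where $U$ is an even polynomial with leading term $b^2z^{2d+2}$.*

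(b) *For $d=1$ we have $\psi(z)=\Phi(z)\Phi(-z)$. For a real constant $\lambda$, the function $\Phi$ is, up to scalars, the only entire solution of*
$$(z^2-\delta^2)\Phi''+\Big(2z-\frac{\delta}{\mu_1(\delta)}\Big)\Phi'+(b^2z^2-\lambda)\Phi=0.\tag{6}$$
*With $m=1/(2\mu_1(\delta))$, the function $A=\big(\frac{z+\delta}{z-\delta}\big)^{m/2}\Phi$ solves the prolate spheroidal equation of order $m$:*
$$\big((z^2-\delta^2)A'\big)'+\Big(b^2z^2-\lambda-\frac{m^2\delta^2}{z^2-\delta^2}\Big)A=0.\tag{7}$$

(c) *$\mu_1(\delta)=1/4$ if and only if $\cos\pi\delta=\pi\delta$.*

At $\delta=0$, equation (5) is the equation of [GRR, Theorem 1], rescaled to type $\pi$. Since $\mu_1(\delta)\sim2\mathscr C\delta$ as $\delta\to0$, the operator in (1) is a confluent limit of the prolate spheroidal operator. This makes precise an analogy pointed out in [BORS].

The next theorem determines the function $\mu_1$.

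**Theorem 5.** *Let $a=\delta/\mu_1(\delta)$ if $\delta>0$, and $a=1/(2\mathscr C)$ if $\delta=0$. The system*
$$xu''=4u(\zeta-\delta^2x),\qquad x\zeta'=uu',\qquad u(0)=\zeta(0)=0,\quad u'(0)=a\tag{8}$$
*has a unique solution analytic at $0$. Its first positive singularity is at $x=\pi/2$.*

*Consequently, let $0<\mu<1$, and let $x_*$ be the first positive singularity of the solution of (8) with $(\delta,a)$ replaced by $(1,1/\mu)$. Then $\mu_1(2x_*/\pi)=\mu$.*

The case $\delta=0$ is equivalent to Littmann's formula (see §6).

Finally we strengthen the uniqueness statement for (2). Part (a) answers the question at the end of [BORS, §5].

**Theorem 6.**

(a) *Let $a,\beta\in\mathbb C\setminus\{0\}$ and $\kappa_\pm\in\mathbb C$. The entire solutions of*
$$ze^{a/(2z)}f(z)=\kappa_+e^{-i\beta z}f\Big(\frac{ia}{2\beta z}\Big)+\kappa_-e^{i\beta z}f\Big(\frac{-ia}{2\beta z}\Big)\tag{9}$$
*form a space of dimension at most one. Every nonzero solution is an eigenfunction of $\mathcal L_{a,\beta}=z^2\partial^2+(2z-a)\partial+\beta^2z^2$.*

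(b) *$\mathscr C$ is the largest $t>0$ for which (2), with $t$ in place of $\mathscr C$, has a nonzero entire solution.*

### 1.4. What is new, and sources of the methods

To my knowledge, the new results are Theorems 1 and 2 for general $\Gamma$, Theorem 3 for $r\ge1$, Theorem 4, Theorem 5 for $\delta>0$, and Theorem 6.

Exponentiating the Cauchy transform of a sign function is the classical device of Markov's moment problem [AK]. For related uses see [Y, G1, L]. Theorem 1(d) is a continuous counterpart of Geronimus's determinant formula for trigonometric polynomials, recalled in [G3, §2]. Step 5 below adapts the maximal vector argument of [S]. Section 6 uses the standard Lax pair method [FIKN].

## 2. Proof of Theorem 1

Fix $R\geq 1$ such that $\Gamma$ is holomorphic on $|z|\ge R$, and put $L=R+1$. We use the standard bound $|f(z)|\le C\|f\|_1e^{\pi|y|}$ on $PW^1$, and the following remark.

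**(S)** *If $F$ is entire and $|F(z)|\le C|y|^{-2}$ for $0<|y|\le L$, then $F$ is bounded on $|y|\le L$.*

To see this, apply the sub-mean value inequality to $\log|F|$ on discs of radius $L/2$ centred in $|y|\le L/2$, and note that $\log|y|$ is locally integrable.

**Step 1: the sign function.** Since $\Lambda f^*=\overline{\Lambda f}$, the norm $M$ can be computed on real functions. Normal families and Fatou's lemma give a real extremal $f$. Put $s=\operatorname{sgn}f$.

For real $g\in PW^1$, the function $\eta\mapsto M\|f+\eta g\|_1-\Lambda(f+\eta g)$ has a minimum at $\eta=0$ and is differentiable there. By linearity,

$$\Lambda g=M\int_{\mathbb R}gs\,dx\qquad(g\in PW^1).\tag{10}$$

Hence a nonzero $g\in PW^1$ is extremal if and only if $gs\ge0$ on $\mathbb R$.

**Step 2: the exponential transform.** For $y>0$ let
$$G(z)=\frac12\int_{\mathbb R}s(x)\Big(\frac1{z-x}+\frac x{1+x^2}\Big)dx.$$
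Then $|\operatorname{Im}G|\le\pi/2$, and $\operatorname{Im}G$ has boundary values $-\pi s/2$. Also

$$G'(z)=-\frac12\int_{\mathbb R}\frac{s(x)\,dx}{(z-x)^2},\qquad |G'(z)|\le\frac{\pi}{2y}.\tag{11}$$

We claim that for a real constant $c$, uniformly in $y\ge L$,

$$G'=2\gamma'+O(e^{-\pi y}),\qquad G=c+2\gamma+O(e^{-\pi y}).\tag{12}$$

Fix $z$ with $y\ge L$, write $w=z-x$, and set
$$g_z(x)=w^{-2}\Big(1-e^{i\pi w}\big(1+\pi y(e^{-iw/y}-1)\big)\Big).$$
The bracket has a double zero at $w=0$, so $g_z\in PW^1$. For $x$ real or $|x|=R$ we have $|g_z(x)-w^{-2}|\le Cye^{-\pi y}|w|^{-2}$. Therefore
$$\int g_zs\,dx=-2G'(z)+O(e^{-\pi y}),\qquad \Lambda g_z=-\Gamma'(z)+O(e^{-\pi y}).$$
Now (10) gives the first estimate in (12). Integration gives the second, with some $c\in\mathbb C$.

To see that $c$ is real, apply (10) to
$$g(x)=\frac y{x^2+y^2}\Big(1-\frac{\cos\pi x}{\cosh\pi y}\Big)\in PW^1.$$
As $y\to\infty$ we have $\Lambda g\to0$ and $\int gs=-2\operatorname{Im}G(iy)+o(1)$. So $\operatorname{Im}c=0$, and (12) is proved.

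Put $h=ie^{G-c}$. The step function $s$ has isolated jumps. Away from them, $h$ has real boundary values of sign $s$. Near a jump $x_0$, the function $G$ is $\pm\log(z-x_0)$ plus a holomorphic function, with the plus sign at upward jumps.

By reflection, $h$ extends to a real meromorphic function on $\mathbb C$. It has simple zeros at the upward jumps, simple poles at the downward jumps, and no other zeros or poles. By (12), and by integrating (11) vertically,

$$h=ie^{2\gamma}\big(1+O(e^{-\pi y})\big)\ \ (y\ge L),\qquad |h|^{\pm1}\le C|y|^{-\pi/2}\ \ (0<|y|\le L).\tag{13}$$

**Step 3: the zeros of $f$.** Let $\omega=h'/h-2\gamma'$ on $|z|>R$. Its poles are simple and lie at jumps of $s$, so $f\omega$ is holomorphic there. By (12) and reflection, $f\omega$ is bounded for $|y|\ge L$. By (11) and (S), applied to the entire function $fh'/h$, it is also bounded for $|y|\le L$. Thus $f\omega$ is holomorphic at $\infty$.

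Moreover $\omega\not\equiv0$. Otherwise (13) would give $h=ie^{2\gamma}$, which is not real on the real axis.

So $f\omega$ has no zeros of large modulus. It follows that every large zero of $f$ is simple and is a jump of $s$. Hence $f=q\varphi$, where $q$ is a polynomial, $q\ge0$ on $\mathbb R$, and $\varphi\in PW^1$ has simple zeros at the jumps of $s$ and no others.

**Step 4: the functional equation.** The entire function $\varphi/h$ is nonnegative on $\mathbb R$ and has only double zeros. So $\varphi/h=\Phi^2$ with $\Phi$ real entire. Put $\Psi=h\Phi$. Then $\varphi=\Phi\Psi$. The zeros of $\Phi$ are the downward jumps of $s$, and those of $\Psi$ are the upward jumps.

By (13) and (S), applied to $\varphi h^{\pm1}$, both $\Phi$ and $\Psi$ are $O(e^{b|y|})$. On $|z|>R$ define
$$J=e^{-ibz}(e^\gamma\Phi+ie^{-\gamma}\Psi)=e^{-ibz}e^\gamma\Phi\,(1+ihe^{-2\gamma}).$$
The first expression is bounded for $y\le L$. The second is bounded for $y\ge L$, by (13) and $2b=\pi$. So $J$ is holomorphic at $\infty$.

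The functions $\Phi^2$ and $\Psi^2$ are integrable on the line $y=L$, so $J(\infty)=0$. Thus $(\Phi,\Psi)$ solves $(E_M)$.

**Step 5: maximality and uniqueness.** Let $t\ge M$, and let $(\Phi_1,\Psi_1)$ solve $(E_t)$ with $J_1\in\mathcal O_0$. Then

$$2e^{\gamma_t}\Phi_1=e^{ibz}J_1+e^{-ibz}J_1^*,\qquad 2ie^{-\gamma_t}\Psi_1=e^{ibz}J_1-e^{-ibz}J_1^*.\tag{14}$$

So $E=\Phi_1-i\Psi_1$ is $O\big(e^{b|y|}/(1+|z|)\big)$. Equation $(E_t)$ reads

$$E^*\cosh\gamma_t+E\sinh\gamma_t=e^{ibz}J_1.\tag{15}$$

In the upper half-plane put $S_t=\tanh\big(\frac M{2t}(G-c)\big)$. The argument of $\tanh$ has imaginary part at most $\pi M/(4t)$ in modulus. Hence $|S_t|\le1$. If $t>M$, then $|S_t|<1$ on $\mathbb R$ away from the jumps of $s$. By (12),

$$S_t=\tanh\gamma_t+O(e^{-\pi y})\qquad(y\text{ large}).\tag{16}$$

By (15) and (16), the function $(E^*+S_tE)E$ is $O((1+|z|)^{-2})$ in the upper half-plane. Cauchy's theorem gives
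$$\int_{\mathbb R}|E|^2dx=-\int_{\mathbb R}S_tE^2dx.$$
If $t>M$, this forces $E=0$. That proves (a).

If $t=M$, it forces $E^*=-S_ME$. Since $S_M=(h-i)/(h+i)$, this says that $\Psi_1=h\Phi_1$. So $\Phi_1$ vanishes at the zeros of $\Phi$, and $(\Phi_1,\Psi_1)=(p\Phi,p\Psi)$ with $p$ real entire. Since $pJ=J_1\in\mathcal O_0$, the function $p$ is a polynomial of degree less than $k$. Every such $p$ clearly gives a solution. That proves (b).

**Step 6: all extremals.** By Step 1 every extremal is real and has sign $s$, so Steps 2–4 apply to it. By (b), it therefore has the form $q\varphi$ with a polynomial $q\ge0$. From (14),

$$4i\varphi=e^{i\pi z}J^2-e^{-i\pi z}(J^*)^2.\tag{17}$$

If $J\sim c_0z^{-k}$, then $2\varphi(x)=x^{-2k}\big(\operatorname{Im}(c_0^2e^{i\pi x})+O(1/x)\big)$. So $q\varphi$ is integrable exactly when $\deg q\le2k-2$. With Step 1 this proves (c). Formula (17) also shows that every extremal has type exactly $\pi$.

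**Step 7: the operator formula.** For $g\in L^2(0,\pi)$ write $\check g(z)=\int_0^\pi g(\xi)e^{iz\xi}d\xi$. Recall that $1/z=-i\int_0^\infty e^{iz\xi}d\xi$ for $y>0$. So for $u\in\mathcal O_0$ and large $y$, the product $u\check g$ is the Fourier–Laplace transform of a function on $(0,\infty)$ whose restriction to $(0,\pi)$ is $T_ug$. Also $T_{\tanh\gamma_t}=\tanh(T_\Gamma/4t)$.

Let $t\geq M$. By (16), $(S_t-\tanh\gamma_t)\check g$ belongs to $e^{i\pi z}H^2(\{y>y_0\})$ for large $y_0$. By the Paley–Wiener theorem, its inverse transform vanishes on $(0,\pi)$. So $\tanh(T_\Gamma/4t)g$ is the restriction to $(0,\pi)$ of the inverse transform of $S_t\check g$.

By Plancherel's theorem its norm is at most $\|g\|_2$, with strict inequality if $t>M$ and $g\ne0$. The operator is compact, so its norm is less than $1$ for $t>M$.

For $t=M$, choose $\check g=e^{ibz}E$ with $E=\Phi-i\Psi$. Then $S_M\check g=-e^{ibz}E^*$ is the transform of a function on $(0,\pi)$ of the same norm as $g$. This proves (d). ∎

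## 3. Proof of Theorem 2

Near $\infty$ put $A=e^\gamma\Phi$, $B=e^{-\gamma}\Psi$ and $Y=A+iB=e^{ibz}J$. The Wronskian $W=AB'-A'B$ has the two expressions

$$W=\Phi\Psi'-\Phi'\Psi-2\gamma'\Phi\Psi=bJJ^*+\frac{J^*J'-J(J^*)'}{2i}.\tag{18}$$

So $W$ is holomorphic at $\infty$, with a zero of order exactly $2k$.

The functions $A$ and $B$, and hence $Y$, solve an equation $u''-(W'/W)u'+Vu=0$. Insert $Y$, and use
$$Y'/Y=ib-k/z+O(z^{-2}),\qquad W'/W=-2k/z+O(z^{-2}).$$
We find that $V$ is holomorphic at $\infty$ and $V=b^2+O(z^{-2})$. It follows that $\Phi=e^{-\gamma}A$ and $\Xi=e^{-\gamma}B=e^{-2\gamma}\Psi$ form a basis of solutions of

$$u''+\Big(2\gamma'-\frac{W'}W\Big)u'+V_+u=0,\tag{19}$$

where $V_+=V+\gamma''+\gamma'^2-\gamma'W'/W=b^2+O(z^{-2})$. Their Wronskian is $e^{-2\gamma}W$, so we also have $WV_+=e^{2\gamma}(\Phi'\Xi''-\Phi''\Xi')$.

Suppose that $2\gamma'=N/Q$. By (18), $P=QW$ is entire, so it is a polynomial of degree $\deg Q-2k$. The functions $Q^2e^{2\gamma}\Xi'$ and $Q^2e^{2\gamma}\Xi''$ are entire. Hence $K_+=Q^2WV_+=PQV_+$ is entire, and so it is a polynomial of the stated form. Multiplying (19) by $PQ$ gives (4) with the upper sign.

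If this equation has an entire solution that is not a multiple of $\Phi$, then $\Xi$ extends to an entire function. In that case $e^{-2\gamma}=\Xi/\Psi$ is meromorphic on the Riemann sphere, hence rational. The same arguments apply to $\Psi$, with $-\gamma$ in place of $\gamma$.

Conversely, let $\mathcal L\ne0$ have order at most two and polynomial coefficients, and suppose $\mathcal L\Phi=0$. We have $2\Phi=e^{-\gamma}Y+e^{-\gamma}Y^*$, and
$$\mathcal L(e^{-\gamma}Y)=e^{ibz}m_1,\qquad \mathcal L(e^{-\gamma}Y^*)=e^{-ibz}m_2,$$
with $m_1,m_2$ meromorphic at $\infty$. These two expressions sum to zero, while $e^{2ibz}$ has an essential singularity at $\infty$. So $m_1=m_2=0$.

Thus $\mathcal L$ annihilates $\Phi$ and $\Xi$. By Abel's formula, $e^{-2\gamma}W$ has a rational logarithmic derivative. An equation for $\Psi$ gives the same conclusion for $e^{2\gamma}W$. Subtracting, we see that $\gamma'$ is rational. ∎

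## 4. Weights, and proof of Theorem 3

Put $n=d-1$, and let $X_n$ be the space of $F\in PW^1$ that vanish to order at least $n$ at $0$. Setting $F=z^nf$ turns the weighted norm of $f$ into $\|F\|_1$. The next lemma reduces weighted problems to Theorem 1.

**Lemma 7.** *Let $\Gamma_0\in\mathcal O_0$ be real, with $\Gamma_0(-z)=(-1)^{\epsilon+1}\Gamma_0(z)$ for some $\epsilon\in\{0,1\}$. Suppose $\Lambda_{\Gamma_0}|_{X_n}\ne0$. Then there is a real $\Gamma=\Gamma_0+\sum_{j=1}^nc_jz^{-j}$ of the same parity with the following properties.*

1. *$M$ is the norm of $\Lambda_{\Gamma_0}|_{X_n}$. This restriction has extremals, and they are the extremals of $\Lambda_\Gamma$ that lie in $X_n$.*
2. *$\varphi=z^\epsilon\Pi$, where $\Pi=c\prod_j(1-z^2/\tau_j^2)$ with real $c\neq0$ and $0<\tau_1<\tau_2<\cdots$.*
3. *The function $W$ in (18) is even.*

*Proof.* By the Hahn–Banach theorem, $\Lambda_{\Gamma_0}|_{X_n}$ has a norm-preserving extension to $PW^1$. This differs from $\Lambda_{\Gamma_0}$ by a combination of the functionals $F^{(j)}(0)$ with $j<n$, so it has the form $\Lambda_\Gamma$. Averaging $\Gamma$ with $\Gamma^*$, and then with $(-1)^{\epsilon+1}\Gamma(-z)$, does not increase the norm. Extremals in $X_n$ exist by normal families. This gives property 1.

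By parity, $(-1)^\epsilon\varphi(-z)$ is an extremal with only real simple zeros. By Theorem 1(c) it is a positive multiple of $\varphi$, hence equal to $\varphi$. Hadamard's theorem gives property 2.

Finally, $W=\varphi\,(h'/h-2\gamma')$. By reflection, the integral in (11) represents $h'/h$ in both half-planes. So $h'/h$, $\gamma'$ and $\varphi$ all have parity $(-1)^\epsilon$, which gives property 3. ∎

*Proof of Theorem 3(a).* Apply the lemma to $\Gamma_0=r!\,z^{-n-r-1}$, for which $\Lambda_{\Gamma_0}(z^nf)=f^{(r)}(0)$.

Let $q\varphi\in X_n$ be extremal. Then $q$ vanishes at $0$ to an even order that is at least $n-\epsilon$. This order is therefore at least $l=n-\epsilon+\rho$, which is a nonnegative even integer. In particular $l\le2k-2$.

Suppose that $l+2\le2k-2$. Then $z^l\varphi=z^{n+\rho}\Pi$ and $z^{l+2}\varphi$ are both extremals in $X_n$. So the coefficients of $z^{r-\rho}$ and $z^{r-\rho-2}$ in $\Pi$ are both positive. This is impossible: by the product formula they have opposite signs if $r\ge2$, and the second is zero if $r<2$.

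Hence $l=2k-2$, and $q$ is a multiple of $z^l$. So the extremal $f$ is a multiple of $z^\rho\Pi=z^{\rho-\epsilon}\Phi\Psi$. Theorem 2 with $Q=z^{n+r+2}$ gives the remaining claims, since $\deg P=n+r-l=r+\epsilon-\rho$. ∎

*Proof of Theorem 3(b).* Let $\nu=r+1$ and $T=T_\Gamma=r!(-i\mathcal V)^\nu$. For the Volterra operator $\mathcal V_1$ on $L^2(0,1)$ it is known that $\nu!\,\|\mathcal V_1^\nu\|\to1/2$ [LR]. Hence $\|T\|\sim\pi^\nu/(2\nu)$.

Young's inequality gives $\|\mathcal V^j\|\le\pi^j/j!$. So for large $r$ and $t\ge\|T\|/8$,
$$\|(T/4t)^j\|\le 5^j\,\nu!^{\,j}/(j\nu)!.$$
Successive bounds have ratio $5/\binom{(j+1)\nu}{\nu}\le1/2$, and the Taylor coefficients of $\tanh$ are bounded. Therefore
$$\|\tanh(T/4t)-T/4t\|=O\big(\nu!^3/(3\nu)!\big)=O(r\,27^{-r}).$$

At $t=\|T\|/8$ the norm of $\tanh(T/4t)$ thus exceeds $1$. By Theorem 1(d), $M>\|T\|/8$. We may therefore take $t=M$, and we obtain $\|T\|/(4M)=1+O(r\,27^{-r})$. ∎

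## 5. Proof of Theorem 4

**Reduction to a linear problem.** Let $I=(-\delta,\delta)$, and let $\mu$ be the supremum of $\int_I|F|/\|F\|_1$ over $X_n\setminus\{0\}$. It is attained, by normal families.

If $F$ is a maximizer, the identity $|w|=\frac14\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}w)|\,d\theta$ shows that every nonzero $e^{i\theta}F+e^{-i\theta}F^*$ is also a maximizer. So it suffices to study real maximizers $F=z^nf$.

Such an $f$ has no zero $x_0\in I$. Otherwise we could multiply $F$ by $\frac{\delta^2-x_0z}{\delta(z-x_0)}$ and stay in $X_n$. Since
$$(\delta^2-x_0x)^2-\delta^2(x-x_0)^2=(\delta^2-x^2)(\delta^2-x_0^2),$$
this would increase $|F|$ inside $I$ and decrease it outside.

So we may assume $f>0$ on $I$. Then $\int_I|F|=\Lambda_{\Gamma_0}F$, where
$$\Gamma_0(z)=\int_I\frac{(\operatorname{sgn}x)^n}{z-x}\,dx=\begin{cases}\log\frac{z+\delta}{z-\delta},&n\text{ even},\\[2pt] \log\frac{z^2}{z^2-\delta^2},&n\text{ odd}.\end{cases}$$
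For every $F\in X_n$ we have $|\Lambda_{\Gamma_0}F|\le\int_I|F|$. Hence $\mu$ is the norm of $\Lambda_{\Gamma_0}|_{X_n}$, and every real maximizer is, up to sign, an extremal.

**Uniqueness.** Apply Lemma 7 with $\epsilon\equiv n \pmod 2$. By parity the sum $\sum c_jz^{-j}$ has no term $z^{-n}$. So Theorem 2 applies with $Q=z^n(z^2-\delta^2)$, and $\deg P\ge0$ gives $2k-2\le n$.

If $q\varphi\in X_n$ is extremal, then $z^{n-\epsilon}$ divides $q$, so $2k-2\ge n-\epsilon$. Hence $2k-2=n-\epsilon$, and $q$ is a multiple of $z^{n-\epsilon}$. The maximizers in $X_n$ are therefore the multiples of $z^n\psi$, where $\psi=\Pi=z^{-\epsilon}\Phi\Psi$ and $\psi(0)>0$.

Moreover $P=QW$ has degree $\epsilon$ and parity $(-1)^\epsilon$. So $P=p_0z^\epsilon$ with $p_0\ne0$.

Now let $f$ be admissible on $\mathbb R^d$. For each unit vector $e$, the function $f_e(t)=f(te)$ has type at most $\pi$, and
$$\int_{\mathbb R^d}|f|=\frac12\int_{S^{d-1}}\int_{\mathbb R}|f_e(t)|\,|t|^n\,dt\,de.$$
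The same formula holds for the ball, with $I$ in place of $\mathbb R$. So $\mu_d(\delta)\le\mu$. The function $\psi(|x|)$ is admissible by the Paley–Wiener–Schwartz theorem, so equality holds.

If $f$ is a maximizer, then $f_e=c(e)\psi$ for almost every $e$. Setting $t=0$ shows that $c(e)$ is constant. This proves uniqueness.

**The differential equation.** Note that $D=Q\frac d{dz}$. For large positive $z$ put $A_1=z^{-\epsilon/2}A$ and $B_1=z^{-\epsilon/2}B$, with $A,B$ as in §3. Then
$$A_1B_1=\psi,\qquad A_1DB_1-B_1DA_1=z^{-\epsilon}QW=p_0.$$
Since $p_0$ is constant, $A_1$ and $B_1$ solve $D^2u+Uu=0$, where
$$p_0U=DA_1\,D^2B_1-DB_1\,D^2A_1.$$

Because $Q\gamma'$ and $\epsilon Q/z$ are polynomials, $D$ preserves each of the two classes $z^{-\epsilon/2}e^{\pm\gamma}\cdot(\text{entire})$. So $z^\epsilon U$ is entire. From $D^2\psi=2DA_1DB_1-2U\psi$ we get

$$2\psi D^2\psi-(D\psi)^2+4U\psi^2+p_0^2=0.\tag{20}$$

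As $\psi$ is even and $\psi(0)\ne0$, this shows that $U$ is even and regular at $0$. Inserting the solution $z^{-\epsilon/2}e^{ibz}J$ gives $U\sim b^2Q^2$ at $\infty$. So $U$ is a polynomial with leading term $b^2z^{2d+2}$. Applying $D$ to (20) yields (5), and (a) is proved.

With $\delta=0$ and $\Gamma_0=z^{-d}$, the same computation gives the equation of [GRR].

**Proof of (b).** Here $k=1$, $P=p_0$, and $2\gamma=m\log\frac{z+\delta}{z-\delta}$ is odd. Apply $*$ to $(E_M)$, replace $z$ by $-z$, and multiply by $i$. This shows that $(\Psi(-z),\Phi(-z))$ solves $(E_M)$ with $iJ^*(-z)$ in place of $J$.

By Theorem 1(b), this pair is $\pm(\Phi,\Psi)$. The sign is $+$ because $\Phi(0)\Psi(0)>0$. Thus

$$\Psi(z)=\Phi(-z),\qquad J(z)=iJ^*(-z).\tag{21}$$

Equation (4) with $Q=z^2-\delta^2$ and $N=-2m\delta$ is (6). Substituting $\Phi=e^{-\gamma}A$ gives (7).

The formula for $P$ at $z=-\delta$ gives $2m\delta\,\Phi(-\delta)\Psi(-\delta)=p_0\ne0$. So the second solution $\big(\frac{z-\delta}{z+\delta}\big)^m\Psi$ of (6) is unbounded near $-\delta$, and it is not entire.

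**Proof of (c).** The function $\mu_1$ is continuous, since $\|f\|_\infty\le\mathscr C\|f\|_1$. It is strictly increasing, since the supremum is attained. It maps $(0,\infty)$ onto $(0,1)$.

Let $\mu_1(\delta)=1/4$, so that $e^\gamma=\frac{z+\delta}{z-\delta}$. Then $(z^2-\delta^2)J$ is entire, hence a polynomial of degree one. By (21) it equals $ce^{-i\pi/4}(z+i\beta)$ with real $c\ne0$ and real $\beta$. Taking real parts in $(E_M)$,
$$(z+\delta)^2\Phi(z)=c\big(z\cos(bz-\tfrac\pi4)-\beta\sin(bz-\tfrac\pi4)\big).$$

With $\vartheta=b\delta+\pi/4$, the double zero at $-\delta$ gives
$$\beta\sin\vartheta=\delta\cos\vartheta,\qquad \cos\vartheta=b\delta\sin\vartheta+b\beta\cos\vartheta.$$
Hence $\sin\vartheta\cos\vartheta=b\delta$, that is, $\cos\pi\delta=\pi\delta$. This equation has exactly one root. ∎

## 6. Proof of Theorem 5

The system (8) determines the Taylor coefficients of $u$ and $\zeta$ recursively. So it has at most one solution analytic at $0$.

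Take $\Gamma=\log\frac{z+\delta}{z-\delta}$ if $\delta>0$, and $\Gamma=1/z$ if $\delta=0$. In both cases $\gamma$ is odd and $2\gamma'=-a/(z^2-\delta^2)$. With the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, put
$$\mathbf v_x(z)=e^{ixz\sigma_3}e^{-\gamma(z)\sigma_1}.$$

**Factorization for $0\le x<b$.** Let $H_-$ be the space of row vectors in $L^2(|z|=R)$ that involve only negative powers of $z$, and let $\Pi_-$ be the projection onto it. Consider the Toeplitz operator $\mathcal T_xg=\Pi_-(g\mathbf v_x)$ on $H_-$. It is an entire function of $x$.

Its symbol is continuous and invertible, so it is Fredholm [BS]. Since $\mathcal T_0g=ge^{-\gamma\sigma_1}$ is invertible, the index is always zero.

A vector $g=(J_1,J_2)$ lies in $\ker\mathcal T_x$ exactly when
$$(e^{ixz}J_1,\,e^{-ixz}J_2)=(E_1,E_2)\,e^{\gamma\sigma_1}$$
with $E_1,E_2$ entire. For real $x$, the kernel is invariant under the antilinear involution $(J_1,J_2)\mapsto(J_2^*,J_1^*)$. A nontrivial kernel therefore contains a nonzero fixed vector, and for that vector $E_1=E_2^*$. By (15), this gives a nonzero solution of $(E_M)$ with $x$ in place of $b$.

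For $0<x<b$ this is impossible. By dilation, Theorem 1 holds for functions of type $2x$, with $x$ in place of $b$. The norm of $\Lambda$ on that space is attained. It is less than $M$, because the extremals in $PW^1$ have type exactly $\pi$. So Theorem 1(a) excludes $t=M$.

Thus $\mathcal T_x$ is invertible for $x$ in a complex neighbourhood of $[0,b)$. Solve $\mathcal T_x(\mathbf G-I)=-\Pi_-\mathbf v_x$ row by row. This gives a unique matrix
$$\mathbf G=I+\mathbf G_1/z+\cdots$$
such that $\mathbf E=\mathbf G\mathbf v_x$ is entire in $z$. Both matrices are holomorphic in $x$. By Liouville's theorem, $\det\mathbf E=\det\mathbf G=1$.

**The Lax pair.** Put $\mathbf Y=\mathbf Ge^{ixz\sigma_3}=\mathbf Ee^{\gamma\sigma_1}$, and let
$$\mathbf B=(\partial_x\mathbf Y)\mathbf Y^{-1},\qquad \mathbf A=(\partial_z\mathbf Y)\mathbf Y^{-1}.$$
The second expression for $\mathbf Y$ shows that $\mathbf B$ and $(z^2-\delta^2)\mathbf A$ are entire in $z$. The first gives their behaviour at $\infty$. Hence
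$$\mathbf B=iz\sigma_3+\mathbf Q,\qquad \mathbf A=ix\sigma_3+\frac{xz\mathbf Q+\mathbf Z}{z^2-\delta^2},$$
where $\mathbf Q=i[\mathbf G_1,\sigma_3]$ and $\mathbf Z$ depend only on $x$.

We have $\mathbf v_x(-z)=\sigma_2\mathbf v_x(z)\sigma_2$. By uniqueness of $\mathbf G$, also $\mathbf Y(-z)=\sigma_2\mathbf Y(z)\sigma_2$. So the off-diagonal matrix $\mathbf Q$ commutes with $\sigma_2$, and $\mathbf Z$ anticommutes with it. Write
$$\mathbf Q=w\sigma_2,\qquad \mathbf Z=\eta\sigma_1+i\zeta\sigma_3,\qquad u=xw.$$

Multiplied by $z^2-\delta^2$, the compatibility condition $\partial_x\mathbf A-\partial_z\mathbf B+[\mathbf A,\mathbf B]=0$ becomes
$$z(u'+2\eta)\sigma_2+(\eta'-2\delta^2u+2w\zeta)\sigma_1+i(\zeta'+2w\eta)\sigma_3=0.$$
At $x=0$ we have $\mathbf Y=e^{\gamma\sigma_1}$, so $\eta(0)=-a/2$ and $\zeta(0)=0$. Eliminating $\eta$ gives (8). So the solution of (8) exists and is analytic on $[0,b)$.

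**The singularity at $b$.** Suppose that $u$ stays bounded as $x\uparrow b$. Since $\partial_x\mathbf E=\mathbf B\mathbf E$, Gronwall's inequality shows that $\mathbf E$ converges locally uniformly in $z$. Then $\mathbf G=\mathbf E\mathbf v_x^{-1}$ converges uniformly on $|z|=2R$, and hence outside that circle. In the limit, $\mathbf v_b=\mathbf G^{-1}\mathbf E$ with both determinants equal to $1$.

By Theorem 1(b) and (15), the vector $g=(J,J^*)$ is nonzero and $g\mathbf v_b$ is entire. So $g\mathbf G^{-1}=g\mathbf v_b\mathbf E^{-1}$ is entire and vanishes at $\infty$. This forces $g=0$, a contradiction. Hence $u$ is unbounded at $b=\pi/2$.

For the last assertion, choose $\delta$ with $\mu_1(\delta)=\mu$. The pair $u(x/\delta)$, $\delta^{-1}\zeta(x/\delta)$ solves (8) with parameters $(1,1/\mu)$. Its first singularity is $x_*=\pi\delta/2$. ∎

**Two special cases.** For $\mu=1/2$, the rescaled system has the solution
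$$u=\frac{2x}{\cos2x},\qquad \zeta=\tan2x+\frac{2x}{\cos^22x}.$$
This returns the elementary value $\mu_1(1/2)=1/2$.

For $\delta=0$, put $v(x)=2\int_0^xu(t)\,dt/t$. Then (8) gives $u'\pm2\zeta=ae^{\pm v}$, so $(xv')'=2a\cosh v$. In the variable $\theta=\sqrt{8ax}$ this is Littmann's equation, and Theorem 5 gives $\theta_*^2=4\pi a=2\pi/\mathscr C$.

## 7. Proof of Theorem 6

(a) Let $f$ be an entire solution of (9). Put $\nu=ia/(2\beta)$ and $g=e^{a/(2z)}f$, and write $\tilde g(z)=g(-z)$, $\tilde f(z)=f(-z)$. Equation (9) at $z$ and at $-z$ says
$$zg(z)=\kappa_+g(\nu/z)+\kappa_-\tilde g(\nu/z),\qquad -z\tilde g(z)=\kappa_-g(\nu/z)+\kappa_+\tilde g(\nu/z).$$

The function
$$H=z^2(g\tilde g'-g'\tilde g)=z^2(f\tilde f'-f'\tilde f)+af\tilde f$$
is entire. Equating the Wronskian of the two left sides with that of the two right sides gives
$$H(z)=\frac{\kappa_+^2-\kappa_-^2}{\nu}\,H(\nu/z).$$
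So $H$ is bounded, and $H\equiv af(0)^2$.

Suppose that $f(0)=0$ and $f\not\equiv0$. Then $H\equiv0$, so $\tilde g/g=e^{-a/z}\tilde f/f$ is constant. This is impossible, because $e^{-a/z}$ has an essential singularity at $0$. Thus $f\mapsto f(0)$ is injective on the space of entire solutions, and that space has dimension at most one.

Equation (9) can be written as $f=\kappa_+U_+f+\kappa_-U_-f$, where
$$U_\pm f(z)=z^{-1}e^{\mp i\beta z-a/(2z)}f(\pm\nu/z).$$
By [BORS, Lemma 4.1], the operators $U_\pm$ commute with $\mathcal L_{a,\beta}$. So $\mathcal L_{a,\beta}f$ is again an entire solution, and hence a multiple of $f$.

(b) For $t=\mathscr C$ there is a solution, by [BORS]. For any $t>0$ the equation is invariant under $*$, so if it has a nonzero entire solution, it has a nonzero real one. As in (3), this gives a nonzero solution of $(E_t)$ for $\Gamma=1/z$. By Theorem 1(a), $t\le\mathscr C$. ∎

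## References

[AK] N. I. Akhiezer and M. G. Krein, *Some Questions in the Theory of Moments*, Amer. Math. Soc., 1962.

[BORS] A. Bondarenko, J. Ortega-Cerdà, D. Radchenko and K. Seip, *The Hörmander–Bernhardsson extremal function*, arXiv:2504.05205; to appear in Acta Math.

[BS] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators*, 2nd ed., Springer, 2006.

[DL] D. L. Donoho and B. F. Logan, *Signal recovery and the large sieve*, SIAM J. Appl. Math. 52 (1992), 577–591.

[FIKN] A. S. Fokas, A. R. Its, A. A. Kapaev and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, Amer. Math. Soc., 2006.

[G1] D. V. Gorbachev, *The Nikolskii constant in odd dimensions*, arXiv:2608.15674.

[G2] D. V. Gorbachev, *The Nikolskii constant in arbitrary dimension*, arXiv:2608.22578.

[G3] D. V. Gorbachev, *Sharp Bernstein–Nikolskii inequalities for polynomials and entire functions of exponential type*, arXiv:2609.32072.

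[GRR] F. Gonçalves, D. Radchenko and A. P. Ramos, *The Hörmander–Bernhardsson function in higher dimensions*, arXiv:2608.22198.

[HL] S. Husain and F. Littmann, *Concentration inequalities for Paley–Wiener spaces*, Pacific J. Math. 329 (2024), no. 2.

[L] F. Littmann, *A Painlevé equation for the Hörmander–Bernhardsson constant*, arXiv:2608.30212.

[LR] G. Little and J. B. Reade, *Estimates for the norm of the $n$th indefinite integral*, Bull. London Math. Soc. 30 (1998), 539–542.

[S] D. Sarason, *Generalized interpolation in $H^\infty$*, Trans. Amer. Math. Soc. 127 (1967), 179–203.

[SP] D. Slepian and H. O. Pollak, *Prolate spheroidal wave functions, Fourier analysis and uncertainty, I*, Bell System Tech. J. 40 (1961), no. 1.

[Y] P. Yuditskii, *On the $L^1$ extremal problem for entire functions*, J. Approx. Theory 179 (2014), 63–93.
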